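\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\mc}[1]{{\mathcal{#1}}}
\newcommand{\mf}[1]{{\mathfrak{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\bA}{{\mathbf A}}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\renewcommand{\Re}{\RE}
\renewcommand{\Im}{\IM}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
	\newtheorem{lemma}{Lemma}[section]
	\newtheorem{proposition}[lemma]{Proposition}
	\newtheorem{theorem}[lemma]{Theorem}
	\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
	\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
	\newtheorem{remark}[lemma]{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{flushleft}
	{\Large\bf Definitizability of operators on Krein spaces, their moments and their rank one perturbations}
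	\\[6mm]
	{\small
	\textbf{Abstract: We prove a converse to the perturbation theorem of Jonas and Langer.
	A selfadjoint operator on a Krein space with non-empty resolvent set is definitizable if and only if
	its selfadjoint rank one perturbations create a bounded number of non-real eigenvalues. The exact
	bound is computed from the least degree of a definitizing polynomial. For a normal operator, the ideal
	generated by the definitizing polynomials is zero-dimensional if and only if finitely many moments
	dominate all others, and it is zero if and only if every truncated moment problem is solved by a vector.}
	}
\end{flushleft}

\section{Introduction}

A selfadjoint operator $A$ on a Krein space $(\mc K,[.,.])$ with $\rho(A)\neq\emptyset$ is called
definitizable if there is a real polynomial $p\neq 0$ such that $[p(A)v,v]\geq 0$ for all
$v\in\dom A^{\deg p}$. Langer's spectral theorem \cite{L82} rests on this inequality.
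For a bounded normal operator $N=A+iB$, Kaltenb\"ack \cite{Ka16} works with real polynomials in two
variables satisfying $[p(A,B)u,u]\geq 0$. He obtains a functional calculus as soon as the ideal $I$
generated by them is zero-dimensional; see \cite{Ka15} for an earlier version and \cite{Ph,PST} for a
local theory. In both settings the existence of enough definitizing polynomials is a hypothesis.
One would like to know whether it is only a device of the proofs, and what happens when it fails.

The characterization of selfadjoint definitizable operators due to Jonas \cite{J03} is in terms of the sign types of the
spectral points and the growth of the resolvent; see \cite{BPT} for a recent refinement for non-negative
operators. Lancaster, Markus and Matsaev \cite{LMM} characterized by stability under small perturbations
the narrower class of bounded operators for which some $p(A)$ is uniformly positive. For Langer's class itself
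the basic perturbation result is due to Jonas and Langer \cite{JL}: definitizability
is preserved by selfadjoint perturbations of finite rank, provided the two operators have a common point in
their resolvent sets. In particular, such perturbations create only finitely many non-real eigenvalues.
This was extended in \cite{ABT,B07}. We are not aware of any result in the opposite direction.

Our main result is such a converse. Let $d(A)$ be the least degree of a definitizing polynomial, with
$d(A)=\infty$ if there is none. Let $n(A)$ be the supremum, over all operators
\[
    A+\tau[.,x]x, \ \ \tau\in\bb R, \ x\in\mc K \,,
\]
of the number of eigenvalues in $\bb C^+\cap\rho(A)$, counted with algebraic multiplicity. Here
$\bb C^+$ is the open upper half-plane. In Theorem \ref{main} we show that
\begin{equation}\label{formula}
    n(A)=\lceil d(A)/2\rceil
\end{equation}
for every selfadjoint $A$, bounded or not, with $\rho(A)\neq\emptyset$. The only exception occurs if $d(A)$ is odd
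and a real polynomial of this degree annihilates $A$; then $n(A)$ is smaller by one. Thus $A$ is definitizable
if and only if $n(A)<\infty$. If $A$ is not definitizable, then any finitely many complex numbers
are eigenvalues of a suitable selfadjoint rank one perturbation. The uniform bound is essential. In the last
section we construct an operator which is not definitizable, although each of its selfadjoint rank one perturbations
has only finitely many non-real eigenvalues.

The proof proceeds through the moment functionals
\[
    \ell_u: q\mapsto [q(A,B)u,u], \ \ u\in\mc K \,,
\]
of a normal operator, and these also explain the hypothesis of \cite{Ka16}. We show that $I$ is contained with finite
codimension in an ideal $I_e$ such that every real functional vanishing on $I_e$ is a pointwise limit of
moment functionals. It follows that $I$ is zero-dimensional if and only if finitely many moments dominate
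all others, and that the variety $V(I)$ can be read off from the moments up to finitely many points
(Theorem \ref{zerodim}). If $I=\{0\}$, then every truncated moment problem is solved exactly by a vector
(Theorem \ref{universal}). For a unitary or selfadjoint operator we prove more: the closure of the set of
moment functionals is convex, and therefore consists of all functionals which are non-negative on the definitizing
polynomials (Theorem \ref{convex}). This analogue of the Toeplitz--Hausdorff theorem for all powers
of an operator gives the exact value in \eqref{formula}.

Several ingredients are classical. Passing from finitely many negative squares to a definitizing polynomial
by means of an invariant subspace is the idea behind \cite{JL}. Convexity is obtained in Lemma
\ref{cone} by the argument used for the joint essential numerical range; see \cite{LP}.
The perturbation in Lemma \ref{place} is a selfadjoint version of pole placement from control theory.
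We do not treat locally definitizable operators, and the perturbation criterion concerns a single
selfadjoint operator. For normal operators our characterization is the one by moments.

\section{Finitely many negative squares}\label{secneg}

Throughout, $\mc K\neq\{0\}$ is a Krein space, $J$ is a fundamental symmetry, and $(.,.)=[J.,.]$.
In this and the next section $\bA=(A_1,\dots,A_s)$ is a tuple of commuting bounded selfadjoint operators
on $\mc K$. A normal operator $N$ corresponds to the pair $(\Re N,\Im N)$. We write
$x=(x_1,\dots,x_s)$, and $\bb R[x]_k$ stands for the real polynomials of degree at most $k$.

A polynomial $p\in\bb R[x]\setminus\{0\}$ is definitizing if $[p(\bA)u,u]\geq 0$ for all $u\in\mc K$.
By $I$ we denote the ideal in $\bb C[x]$ generated by these polynomials, and by $V(I)\subseteq\bb C^s$ its set
of common zeros. Recall that $I$ is zero-dimensional, i.e.\ $\dim\bb C[x]/I<\infty$, if and only if
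$V(I)$ is finite.

The following lemma is well known; see \cite{DLS}.

\begin{lemma}\label{lift}
    Let $G=G^*$ and $S$ be bounded operators on a Hilbert space with $GS=S^*G$. Then
    $S^*|G|S\leq\|S\|^2|G|$.
\end{lemma}
\begin{proof}
    We may assume $\|S\|=1$. From $\|GSu\|=\|S^*Gu\|\leq\|Gu\|$ we get
    $(S^*|G|S)^2\leq S^*G^2S\leq G^2$. The square root is operator monotone.
\end{proof}

\begin{definition}
    Let $\mf N$ be the family of closed subspaces of finite codimension in $\mc K$.
    We call $p\in\bb R[x]$ essentially definitizing if there is an $\mc N\in\mf N$ with $[p(\bA)u,u]\geq0$
    for all $u\in\mc N$. The ideal in $\bb C[x]$ generated by these polynomials is denoted by $I_e$.
\end{definition}

\begin{proposition}\label{IIe}
    We have $I\subseteq I_e$ and $\dim I_e/I<\infty$. The set $V(I)\setminus V(I_e)$ is finite.
\end{proposition}
\begin{proof}
    The inclusion is clear. Let $p$ be essentially definitizing and set $G:=Jp(\bA)$. The spectral
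    subspace of $G$ for $(-\infty,0)$ has finite dimension $\kappa$. Hence the completion $\Pi$ of
    $\mc K/\ker G$ with respect to $(|G|.,.)$, provided with the inner product $(G.,.)$, is a Pontryagin space
    of negative index $\kappa$. Since $GA_j=A_j^*G$, Lemma \ref{lift} shows that the $A_j$ induce
    commuting bounded selfadjoint operators $\hat A_j$ on $\Pi$.

    By Naimark's theorem \cite{N}, any commuting family of unitary operators on $\Pi$ has a common invariant
    non-positive subspace of dimension $\kappa$. Applying it to the operators $\exp(it\hat A_j)$, $t\in\bb R$, we get such a subspace
    $\mc L$ which is invariant under all $\hat A_j$. Its orthogonal companion is non-negative.
    Let $\mf a$ be the ideal in $\bb C[x]$ generated by the real polynomials $a$ with
    $a(\hat\bA)\mc L=\{0\}$. It has finite codimension. For such an $a$ the range of $a(\hat\bA)$ is orthogonal
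    to $\mc L$, so $[(pa^2)(\bA)u,u]\geq 0$ for all $u$, and $pa^2\in I$. From
    $4pab=p(a+b)^2-p(a-b)^2$ we conclude $p\,\mf a^2\subseteq I$. The ideal $\mf a^2$ again has finite codimension.

    Now $I_e$ is generated by finitely many essentially definitizing $p_1,\dots,p_m$. With the corresponding ideals
    $\mf a_j$, the space $I_e/I$ is a quotient of $\bigoplus_j\bb C[x]/\mf a_j^2$, and
    $V(I)\setminus V(I_e)\subseteq\bigcup_jV(\mf a_j)$.
\end{proof}

\section{Moments of normal operators}

We keep the notation of Section \ref{secneg}. A functional will always be a real linear functional on a space of
real polynomials. Spaces of functionals carry the topology of pointwise convergence.

\begin{definition}
    For $u\in\mc K$ we set $\ell_u(q):=[q(\bA)u,u]$, $q\in\bb R[x]$. The closure of
    $\{\ell_u:u\in\mc K\}$ is denoted by $\mc M(\bA)$.
\end{definition}

Fix $k\in\bb N$ and put $X:=\bb R[x]_k$. We call $u,v\in\mc K$ $k$-orthogonal if $[q(\bA)u,v]=0$ for all
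$q\in X$. In this case $\ell_{u+v}=\ell_u+\ell_v$ on $X$. The vectors which are $k$-orthogonal to
finitely many given ones form a subspace belonging to $\mf N$. For $\mc N\in\mf N$ let $W(\mc N)$ be the closure of
$\{\ell_u|_X:u\in\mc N\}$ in the finite dimensional space $X^*$, and let
\[
    W:=\bigcap_{\mc N\in\mf N}W(\mc N) \,.
\]

\begin{lemma}\label{cone}
    $W$ contains every $\lambda\in X^*$ which vanishes on $X\cap I_e$.
\end{lemma}
\begin{proof}
    Let $u\in\mc N\in\mf N$ and $\lambda\in W$. We can approximate $\lambda$ by functionals $\ell_v|_X$ with
    $v\in\mc N$ $k$-orthogonal to $u$. Hence $\ell_u|_X+\lambda\in W(\mc N)$, and therefore
    \begin{equation}\label{absorb}
	W(\mc N)+W\subseteq W(\mc N) \,.
    \end{equation}
    In particular, $W$ is a closed convex cone. Let $\Lambda:=W\cap(-W)$, and choose a complement $\Lambda'$ of
    $\Lambda$ in $X^*$ and a norm on it. The closed convex cone $W':=W\cap\Lambda'$ contains no line.
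    Thus the $p\in X$ which are annihilated by $\Lambda$ and satisfy $\gamma(p)>0$ for all
    $\gamma\in W'\setminus\{0\}$ form a non-empty open subset of the annihilator $\Lambda^\bot\subseteq X$.

    We claim that any such $p$ is essentially definitizing. Otherwise every $\mc N\in\mf N$ contains a $u$ with
    $\ell_u(p)<0$. The component of $\ell_u|_X$ in $\Lambda'$ is negative at $p$, and it belongs to $W(\mc N)$ by
    \eqref{absorb}. So the compact sets
    \[
	\{\gamma\in W(\mc N)\cap\Lambda' : \|\gamma\|=1, \ \gamma(p)\leq 0\}, \ \ \mc N\in\mf N \,,
    \]
    are non-empty. As $\mf N$ is closed under finite intersections, they have a common point. This point lies
    in $W'\setminus\{0\}$ and contradicts the choice of $p$.

    Consequently $\Lambda^\bot$ is spanned by essentially definitizing polynomials. Hence
    $\Lambda^\bot\subseteq X\cap I_e$, and a functional vanishing on $X\cap I_e$ belongs to $\Lambda$.
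\end{proof}

\begin{theorem}\label{line}
    Every functional on $\bb R[x]$ which vanishes on $I_e\cap\bb R[x]$ belongs to $\mc M(\bA)$.
    Conversely, if $\lambda$ and $-\lambda$ belong to $\mc M(\bA)$, then $\lambda$ vanishes on $I\cap\bb R[x]$.
\end{theorem}
\begin{proof}
    The first assertion follows from Lemma \ref{cone}, since $k$ is arbitrary. If $\pm\lambda\in\mc M(\bA)$, then
    $\lambda$ vanishes at all definitizing polynomials. These span $I\cap\bb R[x]$, because
    $4qp=(q+1)^2p-(q-1)^2p$.
\end{proof}

In the absence of definitizing polynomials, finitely many moments are subject to no restriction at all.

\begin{theorem}\label{universal}
    Exactly one of the following assertions holds.
    \begin{enumerate}[(i)]
    \item $\bA$ has a definitizing polynomial.
    \item For every $k\in\bb N$, every finite dimensional complex vector space $F$, and every real linear map $q\mapsto h_q$ from
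    $\bb R[x]_k$ into the Hermitian forms on $F$, there is a linear $T:F\to\mc K$ with
    \[
	[q(\bA)Tf,Tg]=h_q(f,g) \ \ \text{ for all } \ \ q\in\bb R[x]_k, \ f,g\in F \,.
    \]
    \end{enumerate}
\end{theorem}
\begin{proof}
    If $p$ is definitizing, then (ii) fails for any choice with $h_p$ negative definite and $F\neq\{0\}$.
    Assume $I=\{0\}$. By Proposition \ref{IIe} the ideal $I_e$ is finite dimensional, hence zero.
    So $W=X^*$ by Lemma \ref{cone}.

    Let $\lambda\in X^*$ and $\mc N\in\mf N$. Take a simplex in $X^*$ with $\lambda$ in its interior.
    Successively choose pairwise $k$-orthogonal $u_i\in\mc N$ such that the $\ell_{u_i}|_X$ are so close
    to its vertices that $\lambda$ is a convex combination $\sum_it_i\ell_{u_i}|_X$. Then
    $u:=\sum_i\sqrt{t_i}\,u_i\in\mc N$ satisfies $\ell_u|_X=\lambda$.

    The Hermitian forms on $F$ have a real basis of the form $\varphi_j(f)\overline{\varphi_j(g)}$ with linear
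    $\varphi_j:F\to\bb C$. Write $h_q(f,g)=\sum_j\lambda_j(q)\varphi_j(f)\overline{\varphi_j(g)}$.
    By the previous paragraph there are pairwise $k$-orthogonal $v_j$ with $\ell_{v_j}|_X=\lambda_j$.
    Put $Tf:=\sum_j\varphi_j(f)v_j$.
\end{proof}

Let $Z(\bA)$ be the set of all $\zeta\in\bb C^s$ such that, for every $c\in\bb C$, the functional
$q\mapsto\Re(c\,q(\zeta))$ belongs to $\mc M(\bA)$. These are the moment functionals produced by two
non-orthogonal joint eigenvectors at non-real points $\zeta$ and $\bar\zeta$, or by joint eigenvectors of both signs at a real $\zeta$.
So $Z(\bA)$ consists of the points which, judged by moments, look like eigenvalues of indefinite type.

\begin{theorem}\label{zerodim}
    $Z(\bA)$ is contained in $V(I)$ and differs from it by finitely many points.
    Moreover, the following assertions are equivalent.
    \begin{enumerate}[(i)]
    \item $I$ is zero-dimensional.
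    \item There is a $k\in\bb N$ such that for each $q\in\bb R[x]$ there is a constant $c_q$ with
    \[
	|\ell_u(q)|\leq c_q\max_{|\alpha|\leq k}|\ell_u(x^\alpha)| \ \ \text{ for all } \ \ u\in\mc K \,.
    \]
    \item $Z(\bA)$ is finite.
    \end{enumerate}
\end{theorem}
\begin{proof}
    Theorem \ref{line} gives $V(I_e)\subseteq Z(\bA)\subseteq V(I)$. Together with Proposition \ref{IIe} this proves the first
    statement and the equivalence of (i) and (iii).

    Assume (i), and let the definitizing polynomials $p_1,\dots,p_m$ generate $I$. Choose $k\geq\max_j\deg p_j$ such that every
    real $q$ can be written as $q=r+\sum_ja_jp_j$ with $r\in\bb R[x]_k$ and real $a_j$.
    Lemma \ref{lift} for $G=Jp_j(\bA)\geq0$ and the Cauchy--Schwarz inequality yield
    $|\ell_u(a_jp_j)|\leq\|a_j(\bA)\|\,\ell_u(p_j)$. This proves (ii).

    Assume (ii). The inequality extends to $\mc M(\bA)$, so an element of $\mc M(\bA)$ which vanishes on $\bb R[x]_k$ is zero.
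    By Theorem \ref{line} we must have $\bb R[x]=\bb R[x]_k+(I_e\cap\bb R[x])$. Thus $I_e$ has finite codimension,
    and by Proposition \ref{IIe} so has $I$.
\end{proof}

\begin{remark}
    In general $\mc M(\bA)$ is not convex. Provide $\bb C^2\times\bb C^2$ with
    $[u,v]=(u_1,v_2)+(u_2,v_1)$, and let $A_ju=(0,H_ju_1)$, where $H_1,\dots,H_4$ is a basis of the Hermitian
    $2\times2$ matrices. The numbers $\ell_u(x_j)=(H_ju_1,u_1)$ are coordinates of the matrix $u_1u_1^*$,
    and the non-negative matrices of rank at most one form a closed set which is not convex.
\end{remark}

\section{Moments of unitary and selfadjoint operators}

Let now $U$ be a unitary operator on $\mc K$. By $\mc T$ we denote the Laurent polynomials which are real on the unit circle $\bb T$, and
by $\mc T_n$ those involving only the powers $-n,\dots,n$. We have $\mc T\cong\bb R[x_1,x_2]/\langle x_1^2+x_2^2-1\rangle$.
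Accordingly we regard the moment functionals of $(\Re U,\Im U)$ as the functionals
$\ell_u(q)=[q(U)u,u]$ on $\mc T$, and write $\mc M(U)$ for the closure of the set of all $\ell_u$. Let
\[
    \mc P(U):=\{p\in\mc T:\ell_u(p)\geq0 \ \text{ for all } \ u\in\mc K\} \,.
\]
$U$ is definitizable in the classical sense if $\mc P(U)\neq\{0\}$. For $0\neq p\in\mc P(U)$ we use the following
facts from Langer's theory; see \cite{L82,KP} and, for the unitary case, also Sections 7--9 of \cite{Ka16}.
\begin{enumerate}[(U1)]
\item $\sigma(U)\setminus\bb T$ consists of finitely many pairs $\{\alpha,1/\bar\alpha\}$ of poles of the resolvent.
\item If $\bb T$ is divided into finitely many arcs whose endpoints are not zeros of $p$, then $\mc K$ is an
orthogonal direct sum of Krein subspaces reducing $U$. These are the Riesz subspaces of the pairs in (U1)
and one spectral subspace for each arc. On the subspace belonging to an arc $\Delta$ the spectrum is contained in
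$\sigma(U)\cap\overline\Delta$ and contains all points of $\sigma(U)$ in the interior of $\Delta$.
\item On the spectral subspaces of the arcs, $\|U^n\|$ grows at most polynomially in $|n|$.
\end{enumerate}
If the powers of $U$ grow at most polynomially, then $f(U)$ is defined by its Fourier series for $f\in C^\infty(\bb T)$.
Each $\ell_u$ is then a real distribution on $\bb T$, whose order is bounded independently of $u$, and $\ell_u(f)$ is a bounded
quadratic form in $u$. The closure of the union of the supports of the $\ell_u$ is $\sigma(U)$.

By the Fej\'er--Riesz theorem, for any $u\in\mc K$ the set
\[
    \Gamma_u:=\{\ell_{a(U)u}:a\in\bb C[\zeta]\}=\{\ell_u(f\,\cdot\,):f\in\mc T,\ f\geq0 \text{ on } \bb T\}
\]
is a convex cone. Let $\mc P_u$ be the set of all $q\in\mc T$ at which all elements of $\Gamma_u$ are non-negative.
If $\ell_u$ is a distribution, then $q\in\mc P_u$ means that $q\ell_u$ is a non-negative measure.

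\begin{lemma}\label{alg}
    $\mc M(U)$ is convex in each of the following cases.
    \begin{enumerate}[(i)]
    \item $\sigma(U)=\{\alpha,1/\bar\alpha\}$ with $\alpha\notin\bb T$, and both points are poles of the resolvent.
    \item $\sigma(U)=\{\alpha\}\subseteq\bb T$, and the powers of $U$ grow at most polynomially.
    \end{enumerate}
\end{lemma}
\begin{proof}
    (i) The Riesz subspaces $\mc K_1$ at $\alpha$ and $\mc K_2$ at $1/\bar\alpha$ are neutral and in duality. Let $m$ be minimal with
    $(U-\alpha)^m\mc K_1=\{0\}$. For $u_i\in\mc K_i$ we have $\ell_{u_1+u_2}(q)=2\Re[q(U)u_1,u_2]$, and this has the form
    $\Re\sum_{j<m}c_jq^{(j)}(\alpha)$. Choose $u_1,u_2$ with $[(U-\alpha)^{m-1}u_1,u_2]\neq0$.
    Replacing $u_1$ by $a(U)u_1$ with $a\in\bb C[\zeta]$ produces all $(c_j)\in\bb C^m$. Hence $\mc M(U)$ is a linear space.

    (ii) Let $m$ be the maximal order of the $\ell_u$, and let $E$ be the space of real distributions at $\alpha$ of order
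    at most $m$. Suppose that $\ell_u$ has order $m$, and that the coefficients of the $m$-th derivative in $\ell_u$ and in
    $\lambda\in E$ are non-zero and have the same sign. Then $\lambda=f\ell_u$ for a real $m$-jet $f$ with $f(\alpha)>0$. Such a jet is the jet
    of the square of an element of $\mc T$, so $\lambda\in\Gamma_u$. Hence $\mc M(U)$ is a closed half-space of $E$ or
    all of $E$.
\end{proof}

\begin{lemma}\label{arc}
    Let the powers of $U$ grow at most polynomially, let $\sigma(U)$ be contained in a closed arc $\Delta\neq\bb T$, and let
    $0\neq p\in\mc P(U)$. Assume one of the following.
    \begin{enumerate}[(i)]
    \item $p$ has no zero in $\Delta$.
    \item $p$ has exactly one zero $\alpha$ in $\Delta$. It is an accumulation point of $\sigma(U)$, and $\sigma(U)$ accumulates at $\alpha$ from
    every side on which $\sigma(U)\setminus\{\alpha\}$ has points.
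    \end{enumerate}
    Then $\mc P_u=\mc P(U)$ for some $u\in\mc K$, and $\mc M(U)$ is convex.
\end{lemma}
\begin{proof}
    Each $p\ell_v$ is a non-negative measure. Consider an open arc with rational endpoints which meets $\sigma(U)$ and contains
    no zero of $p$, and a smooth $f\geq0$ which is positive exactly on this arc. The bounded non-negative form
    $v\mapsto\ell_v(pf)$ is not zero, so it vanishes only on a proper closed subspace. By Baire's theorem the vectors
    $u$ with $\supp\ell_u=\sigma(U)$ are dense in $\mc K$. We call them full.

    In case (i) let $u$ be full and $q\in\mc P_u$. Then $q/p\geq0$ on $\sigma(U)$, so $q\ell_v=(q/p)\,p\ell_v\geq0$ for all $v$.
    Thus $\mc P_u=\mc P(U)$.

    In case (ii) let $\theta$ be an angular coordinate near $\Delta$ with $\theta=0$ at $\alpha$. If $\sigma(U)$ lies on one side of
    $\alpha$, we orient $\theta$ so that $\theta\geq0$ on $\sigma(U)$ and put $e:=1$. Otherwise we put $e:=2$. In both cases $\theta^e\geq0$ on $\sigma(U)$.
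    As $p$ is a power of $\theta$ times a function without zeros on $\Delta$, there is a least $r\geq0$ such that, with a fixed
    $\epsilon\in\{\pm1\}$,
    \[
	\mu_v:=\epsilon\theta^r\ell_v\geq0 \ \ \text{ for all } \ \ v\in\mc K \,.
    \]
    If $r\geq e$, then by the minimality of $r$ the open set of all $u$ for which $\epsilon\theta^{r-e}\ell_u$ is not a non-negative measure
    is not empty. We choose a full $u$ in this set. If $r<e$, we choose any full $u$.

    Let $0\neq q\in\mc P_u$, and let $j$ be the order of vanishing of $q$ at $\alpha$. Suppose $j<r$. For a suitable $\epsilon'\in\{\pm1\}$ the
    distribution $\omega:=\epsilon'\theta^j\ell_u$ is a non-negative measure near $\alpha$, and there
    \[
	\mu_u=\epsilon\epsilon'\theta^{r-j}\omega \,.
    \]
    The support of $\mu_u$ accumulates at $\alpha$ from the right and, if $e=2$, also from the left. Hence $\epsilon'=\epsilon$, and
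    $r-j$ is a positive multiple of $e$. In particular, $r\geq e$, and near $\alpha$ we have
    $\epsilon\theta^{r-e}\ell_u=\theta^{r-j-e}\omega\geq0$. Away from $\alpha$ the same distribution equals $\theta^{-e}\mu_u\geq0$.
    This contradicts the choice of $u$.

    Therefore $q=\epsilon\theta^rh$ with $h$ smooth near $\Delta$. From $h\mu_u=q\ell_u\geq0$ we get $h\geq0$ on $\sigma(U)\setminus\{\alpha\}$, and by
    continuity on $\sigma(U)$. So $q\ell_v=h\mu_v\geq0$ for all $v$, and again $\mc P_u=\mc P(U)$.

    By the Hahn--Banach theorem, the closure of the convex cone $\Gamma_u$ consists of all functionals which are non-negative on
    $\mc P_u$. It thus contains every $\ell_v$ and coincides with $\mc M(U)$.
\end{proof}

\begin{theorem}\label{convex}
    For every unitary operator $U$ on a Krein space, $\mc M(U)$ is convex, and
    \[
	\mc M(U)=\{\lambda:\lambda(p)\geq0 \ \text{ for all } \ p\in\mc P(U)\} \,.
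    \]
\end{theorem}
\begin{proof}
    By the Hahn--Banach theorem it suffices to prove convexity. If $\mc P(U)=\{0\}$, then the ideal $I$ of $(\Re U,\Im U)$ is generated by
    $x_1^2+x_2^2-1$. By Proposition \ref{IIe}, $I_e/I$ is a finite dimensional ideal in
    $\bb C[x_1,x_2]/I\cong\bb C[\zeta,\zeta^{-1}]$, hence zero. By Theorem \ref{line} all functionals on $\mc T$ belong to $\mc M(U)$.

    Otherwise let $0\neq p\in\mc P(U)$. Around the zeros $\alpha\in\bb T$ of $p$ choose disjoint closed arcs with $\alpha$ as an interior point. Take them so small that on
    each side of $\alpha$ the spectrum either accumulates at $\alpha$ or has no point in the arc. Divide the rest of $\bb T$ into
    further arcs. Each non-zero summand in (U2) is then covered by Lemma \ref{alg} or Lemma \ref{arc}. The moment
    functionals of an orthogonal sum are the sums of those of the summands. So $\mc M(U)$ is the closure of a sum of convex sets.
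\end{proof}

From now on $A$ is a densely defined selfadjoint operator in $\mc K$ with $\rho(A)\neq\emptyset$. We fix
$z\in\bb C^+\cap\rho(A)$ and let $U:=(A-\bar z)(A-z)^{-1}$. Since $(A-z)^{-1}$ has dense range, the abstract Mittag-Leffler theorem shows that
$\mc D:=\bigcap_n\dom A^n$ is dense in $\mc K$ and in each $\dom A^n$ with its graph norm.
For $v\in\dom A^n$ we define a functional $\ell_v$ on $\bb R[t]_{2n}$ by
\[
    \ell_v(t^{i+j}):=[A^iv,A^jv], \ \ 0\leq i,j\leq n \,.
\]
For $v\in\mc D$ this gives a functional on $\bb R[t]$, and $\mc M(A)$ denotes the closure of $\{\ell_v:v\in\mc D\}$.
By density, a real $p\neq0$ is definitizing for $A$ if and only if $\ell_v(p)\geq0$ for all $v\in\mc D$.
We say that $p$ annihilates $A$ if $p(A)\mc D=\{0\}$. By polarization this means $\ell_v(p)=0$ for all $v\in\mc D$.

For $q\in\bb R[t]_{2n}$ define $q_{(n)}\in\mc T_n$ by
$q_{(n)}\big(\frac{t-\bar z}{t-z}\big)=q(t)\,|t-z|^{-2n}$, $t\in\bb R$. Then $q\mapsto q_{(n)}$ is a linear bijection from
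$\bb R[t]_{2n}$ onto $\mc T_n$, and
\begin{equation}\label{cayley}
    \ell_v(q)=[q_{(n)}(U)u,u], \ \ \text{ where } \ \ u=(A-z)^nv, \ v\in\dom A^n \,.
\end{equation}

\begin{corollary}\label{convsa}
    $\mc M(A)$ is a convex cone.
\end{corollary}
\begin{proof}
    $(A-z)^n$ maps $\mc D$ onto a dense subspace of $\mc K$. By \eqref{cayley} and Theorem \ref{convex}, the closure of
    $\{\ell_v|_{\bb R[t]_{2n}}:v\in\mc D\}$ is a convex cone for every $n$. A functional belongs to $\mc M(A)$ if and only if, for every $n$, its
    restriction to $\bb R[t]_{2n}$ belongs to this closure.
\end{proof}

\section{Rank one perturbations}

We continue with the selfadjoint operator $A$. By a rank one perturbation of $A$ we mean an operator
$A'=A+\tau[.,x]x$ with $\tau\in\bb R$ and $x\in\mc K$. It is selfadjoint on $\dom A$.

\begin{definition}
    $n(A)$ is the supremum of the dimensions of all finite dimensional subspaces $\mc L\subseteq\dom A$ which are invariant under some
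    rank one perturbation $A'$ and satisfy $\sigma(A'|_{\mc L})\subseteq\bb C^+\cap\rho(A)$.

    For $n\geq1$ we say that a functional $\lambda$ has length $n$ if it vanishes on $\bb R[t]_{2n-2}$ and $\lambda(t^{2n-1})\neq0$.
    A vector $v\in\dom A^n$ has length $n$ if $\ell_v$ has.
\end{definition}

\begin{lemma}\label{place}
    For $n\geq1$ the following assertions are equivalent.
    \begin{enumerate}[(i)]
    \item There is a vector of length $n$.
    \item For each monic $\chi\in\bb C[t]$ of degree $n$, some rank one perturbation of $A$ has an $n$-dimensional invariant
    subspace in $\dom A$ on which its characteristic polynomial is $\chi$.
    \item $n(A)\geq n$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Let $v$ have length $n$ and put $c:=\ell_v(t^{2n-1})$. The matrix $([A^iv,A^{j+1}v])_{i,j=0}^{n-1}$ has the entry $c$ on the antidiagonal and
    zeros above it. So $v,\dots,A^{n-1}v$ are linearly independent. For $x:=\chi(A)v$ we have $[A^jv,x]=0$ if $j\leq n-2$, and
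    $[A^{n-1}v,x]=c$. Hence $A':=A-c^{-1}[.,x]x$ satisfies
    \[
	A'A^jv=A^{j+1}v \ \ (j\leq n-2), \ \ \ A'A^{n-1}v=A^nv-\chi(A)v \,.
    \]
    On the span of $v,\dots,A^{n-1}v$ it acts as the companion matrix of $\chi$. Thus (i) implies (ii).
    Choosing $\chi=(t-z)^n$ we see that (ii) implies (iii).

    Assume (iii). Passing to a smaller invariant subspace, we find $A'=A+\tau[.,x]x$ and an invariant $\mc L$ of dimension exactly $n$ with
    $\sigma(A'|_{\mc L})\subseteq\bb C^+\cap\rho(A)$. It is neutral, as no two points of $\bb C^+$ are conjugate.
    Choose $0\neq v\in\mc L$ with $[(A')^jv,x]=0$ for $0\leq j\leq n-2$. Then $A^jv=(A')^jv\in\mc L$ for $j\leq n-1$. In particular,
    $v\in\dom A^n$, and $\ell_v$ vanishes on $\bb R[t]_{2n-2}$. Moreover,
    \[
	A^nv=(A')^nv-bx, \ \ \text{ where } \ \ b:=\tau[A^{n-1}v,x] \,.
    \]
    If $b=0$, then $A$ and $A'$ agree on the span of $v,\dots,(A')^{n-1}v$, which is $A'$-invariant. Then $A$ would have an eigenvalue in $\rho(A)$.
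    So $b\neq0$, and $\ell_v(t^{2n-1})=[A^{n-1}v,A^nv]=-|b|^2/\tau\neq0$.
\end{proof}

Corollary \ref{convsa} only provides limits of moment functionals, whereas Lemma \ref{place} needs an exact vector.
We close this gap with an open condition.

\begin{definition}
    A set $\Gamma$ of functionals on $\bb R[t]$ is $n$-rich if
    \begin{enumerate}[(a)]
    \item for each $0\neq q\in\bb R[t]_{2n-2}$ there is a $\gamma\in\Gamma$ with $\gamma(q)<0$, and
    \item for each $0\neq q\in\bb R[t]_{2n-1}$ there is a $\gamma\in\Gamma$ with $\gamma(q)\neq0$.
    \end{enumerate}
\end{definition}

\begin{lemma}\label{rich}
    An $n$-rich convex cone contains a functional of length $n$. Conversely, if a functional $\gamma$ on $\bb R[t]$ has length $n$, then
    $\{\gamma(aa^\#\,\cdot\,):a\in\bb C[t]\}$ is $n$-rich, where $a^\#(t):=\overline{a(\bar t)}$.
\end{lemma}
\begin{proof}
    Let $\Gamma$ be an $n$-rich convex cone. By (a) the restrictions of its elements to $\bb R[t]_{2n-2}$ form a convex cone lying in no closed half-space.
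    So they fill the whole dual space. Suppose that no element of $\Gamma$ has length $n$.
    If $\gamma_1,\gamma_2\in\Gamma$ have the same restriction, choose $\gamma_3\in\Gamma$ with the opposite one. Then
    $\gamma_1+\gamma_3$ and $\gamma_2+\gamma_3$ vanish at $t^{2n-1}$, so $\gamma_1(t^{2n-1})=\gamma_2(t^{2n-1})$.
    Thus $\gamma(t^{2n-1})$ is a function of the restriction of $\gamma$. This function is additive and positively homogeneous on a vector space,
    hence linear. So all of $\Gamma$ vanishes at a monic polynomial of degree $2n-1$, contrary to (b).

    Now let $\gamma$ have length $n$, and extend it complex linearly. Suppose that $q\neq0$ violates (a). Then $(a,b)\mapsto\gamma(qab^\#)$ is a non-negative
    Hermitian form which vanishes at $(1,1)$. By the Cauchy--Schwarz inequality, $\gamma(qa)=0$ for all $a$. If $q$ violates (b), the same
    follows by polarization. In both cases $a=t^{2n-1-\deg q}$ gives a contradiction.
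\end{proof}

\begin{proposition}\label{exist}
    There is a vector of length $n$ if and only if $A$ has no definitizing polynomial of degree at most $2n-2$ and is annihilated by no
    real polynomial of degree $2n-1$.
\end{proposition}
\begin{proof}
    Let $v\in\dom A^n$ have length $n$, and put $u:=(A-z)^nv$. If $p$ of degree $2n-1$ annihilates $A$, then $\ell_v(p)=0$ by density,
    which is impossible. Suppose that $p$ is definitizing with $\deg p\leq2n-2$. After multiplication by an even power of $t$ we may assume
    $\deg p\geq2n-3$. By \eqref{cayley} and density, $P:=p_{(n-1)}(U)$ is a bounded non-negative operator on the Krein space.
    For $y:=(A-z)^{n-1}v$ we have $[Py,y]=\ell_v(p)=0$, hence $Py=0$. Since $y=(A-z)^{-1}u$, and since the resolvent is injective
    and commutes with $P$, also $Pu=0$. Choose $g\in\{t,t^2\}$ with $\deg(gp)=2n-1$. Then
    $\ell_v(gp)=[g_{(1)}(U)Pu,u]=0$, a contradiction.

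    Conversely, the stated conditions say that $\mc M(A)$ is $n$-rich. By Corollary \ref{convsa} and Lemma \ref{rich} it contains a functional
    $\gamma$ of length $n$, and $\{\gamma(aa^\#\,\cdot\,):a\in\bb C[t]\}$ is $n$-rich. The unit spheres of $\bb R[t]_{2n-2}$ and $\bb R[t]_{2n-1}$ are compact.
    Therefore finitely many of these functionals, say those belonging to $a_1,\dots,a_m$, already form an $n$-rich set, and this remains
    true if their restrictions to $\bb R[t]_{2n-1}$ are slightly changed. As $\gamma\in\mc M(A)$, there is a $w\in\mc D$ such that
    $\{\ell_w(a_ia_i^\#\,\cdot\,):i=1,\dots,m\}$ is $n$-rich. So the larger set
    \[
	\{\ell_{a(A)w}:a\in\bb C[t]\}=\{\ell_w(aa^\#\,\cdot\,):a\in\bb C[t]\}
    \]
    is $n$-rich. It is a convex cone, because the $aa^\#$ are exactly the polynomials which are non-negative on $\bb R$. By Lemma \ref{rich},
    one of the vectors $a(A)w$ has length $n$.
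\end{proof}

We arrive at our main result.

\begin{theorem}\label{main}
    Let $A$ be a selfadjoint operator in a Krein space with $\rho(A)\neq\emptyset$, and let $d\in\{0,1,2,\dots,\infty\}$ be the least degree of a definitizing
    polynomial. If $d$ is odd and a real polynomial of degree $d$ annihilates $A$, then $n(A)=(d-1)/2$. In all other cases
    \[
	n(A)=\lceil d/2\rceil \,.
    \]
    In particular, $A$ is definitizable if and only if $n(A)<\infty$.
\end{theorem}
\begin{proof}
    By Lemma \ref{place} and Proposition \ref{exist}, for $n\geq1$ we have $n(A)\geq n$ if and only if $2n-1\leq d$ and no real polynomial of degree
    $2n-1$ annihilates $A$. An annihilating polynomial is definitizing. So the second condition follows from the first one unless $2n-1=d$.
\end{proof}

\begin{corollary}
    Let $A$ be a selfadjoint operator in a Krein space with $\rho(A)\neq\emptyset$. Then $A$ fails to be definitizable if and only if every finite
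    subset of $\bb C$ is contained in the point spectrum of a rank one perturbation of $A$.
\end{corollary}
\begin{proof}
    If $A$ is not definitizable, then $n(A)=\infty$, and Lemma \ref{place}(ii) holds for all $n$. For the converse take arbitrarily large finite subsets of
    $\bb C^+\cap\rho(A)$.
\end{proof}

\section{Finitely many eigenvalues without a uniform bound}

It remains to show that in Theorem \ref{main} the bound on the number of non-real eigenvalues cannot be replaced by mere finiteness.
Let $e_0,e_1,\dots$ be the standard basis of $\ell^2$, and provide $\mc K=\ell^2\times\ell^2$ with $[x,y]:=(x_1,y_2)+(x_2,y_1)$. The operator
\[
    A:=\begin{pmatrix}S&0\\ C&S^*\end{pmatrix}, \ \ \text{ where } \ \ Se_m:=4^{-m}e_{m+1}, \ \ Ce_m:=(-1)^me_m \,,
\]
is bounded and selfadjoint on $\mc K$. Since $S$ is quasinilpotent, $\sigma(A)=\{0\}$.

\begin{proposition}
    $A$ is not definitizable, but every rank one perturbation of $A$ has only finitely many non-real spectral points.
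\end{proposition}
\begin{proof}
    Suppose that $p$ is definitizing. By Lemma \ref{lift}, applied to the powers of $A$, the operator induced by $A$ on the Hilbert space
    associated with $[p(A).,.]$ is selfadjoint and quasinilpotent, hence zero. So $p(A)A=0$, and therefore $p(S)S=0$. This is impossible, because the vectors
    $S^me_0$ are linearly independent.

    Let $\tau\neq0$ and $x=(x_1,x_2)\in\mc K$. The non-zero spectral points of $A+\tau[.,x]x$ are the reciprocals of the zeros of the entire function
    $F(w):=1-\tau w[(1-wA)^{-1}x,x]$. It is real on $\bb R$. With $f(w):=(1-wS)^{-1}x_1$ we have
    \begin{equation}\label{Fw}
	F(w)=1-\tau w\big((f(w),x_2)+(x_2,f(\bar w))\big)-\tau w^2\big(Cf(w),f(\bar w)\big) \,.
    \end{equation}
    If $x_1=0$, then $F=1$. Otherwise let $\xi$ be the first non-zero coordinate of $x_1$, and let $j$ be its index. We locate the zeros of $F$ by the
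    classical comparison with the maximal term of a power series.

    Put $T_m(w):=4^{-m(m-1)/2}w^m$, so that $(1-wS)^{-1}e_i=T_i(w)^{-1}\sum_{m\geq i}T_m(w)e_m$. On the circle $|w|=r_n:=4^{n-1/2}$ we have
    \[
	|T_m(w)/T_n(w)|=2^{-(m-n)^2} \,.
    \]
    Hence, on this circle, $\|(1-wS)^{-1}e_i\|\leq2\cdot2^{(n-i)^2}$ for $i\leq n$. On the $S$-invariant closed span of the $e_i$ with $i>n$ we have
    $\|wS\|\leq1/8$. It follows that, uniformly for $|w|=r_n$ as $n\to\infty$,
    \[
	f(w)=\frac{\xi}{T_j(w)}\sum_{m\geq j}T_m(w)e_m+o\big(2^{(n-j)^2}\big) \,.
    \]
    We insert this into \eqref{Fw}. As $|T_n(w)/T_j(w)|=2^{(n-j)^2}\to\infty$ and $2\sum_{k\geq1}4^{-k^2}<2/3$, for all large $n$ we obtain
    \[
	F(w)=-\tau|\xi|^2(-1)^n\,w^2\,\frac{T_n(w)^2}{T_j(w)^2}\,\big(1+\eta_n(w)\big), \ \ \ |\eta_n(w)|\leq\frac23, \ \ |w|=r_n \,.
    \]
    By Rouch\'e's theorem $F$ has $2(n-j)+2$ zeros in $|w|<r_n$, and thus exactly two in $r_n<|w|<r_{n+1}$. The signs of $F(r_n)$ and of
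    $F(-r_n)$ alternate with $n$. So one of these two zeros is positive and the other is negative. All but finitely many zeros of $F$ are therefore real.
\end{proof}

\end{document}
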